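# Texture dynamics with all lepton mixing induced by one sterile neutrino

Claude

*Autonomous unpublished manuscript*

**Abstract**

Królikowski's four-neutrino texture, now excluded by solar and reactor data, is replaced by a viable texture with the same number of parameters. The active block of the Hermitian neutrino mass matrix is taken proportional to the charged-lepton mass matrix, so that all lepton mixing comes from one sterile neutrino $\nu_s$. The texture is solved exactly. The charged-lepton rotation cancels to all orders, and the light mass ratios are elementary functions of the mixing angles and of $m_e,m_\mu,m_\tau$. When the fourth state is heavy, there is a single solution in the experimentally allowed region. It has normal ordering, $\delta=\pi$, $\sin^2\theta_{23}=0.48\pm0.02$ and light masses near 7, 11 and 51 meV. The LSND amplitude stays below $1.4\times10^{-5}$ for every admissible sterile mass. CP violation would require a second sterile neutrino, and two always suffice.

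PACS numbers: 12.15.Ff, 14.60.Pq, 14.60.St

## 1. Introduction

In Ref. [1], Królikowski described charged leptons and Dirac neutrinos ($f=e,\nu$) by Hermitian mass matrices of the common form

$$
M^{(f)}=\frac1{29}\begin{pmatrix}\mu\varepsilon^2&2\alpha e^{i\varphi}&0\\ 2\alpha e^{-i\varphi}&\frac49\mu(80+\varepsilon^2)&8\sqrt3(\alpha-\beta)e^{i\varphi}\\ 0&8\sqrt3(\alpha-\beta)e^{-i\varphi}&\frac{24}{25}\mu(624+\varepsilon^2)\end{pmatrix},\tag{1}
$$

with separate constants for each $f$. He put $\varepsilon^{(\nu)}=\alpha^{(\nu)}=0$ and added a sterile neutrino coupled to the first family only. This left five neutrino parameters: $\mu^{(\nu)}$, $\beta^{(\nu)}$, $|M_{14}|$, $M_{44}$ and a relative phase. The solar deficit was attributed to $\nu_e\to\nu_s$ and the atmospheric deficit to $\nu_\mu\to\nu_\tau$. Perturbative charged-lepton corrections gave a $\nu_\mu\to\nu_e$ amplitude of up to $6.2\times10^{-4}$, at the border of the LSND region.

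That solution is no longer tenable. Solar neutrinos convert into active flavours [2]. Also, the $\nu_e$ content of the two states carrying the atmospheric splitting is at most $1.6\times10^{-4}$ in Ref. [1], whereas $\sin^2\theta_{13}\simeq0.022$ [3]. Later versions of the texture [4] were built around bimaximal mixing.

Here we give the two matrices (1) the *same* dimensionless parameters and let $\nu_s$ couple to all families:

$$
M=\begin{pmatrix}\kappa M^{(e)}&v\\ v^\dagger&M_{44}\end{pmatrix},\qquad \kappa=\frac{\mu^{(\nu)}}{\mu^{(e)}}.\tag{2}
$$

The complex column $v$ is arbitrary. As in Ref. [1], $M^{(e)}$ has the positive eigenvalues $m_e,m_\mu,m_\tau$. No other property of Eq. (1) will be used. We assume that the extra mass state $\nu_4$ is the heaviest.

The idea that a sterile neutrino can turn a hierarchical active matrix into one with large mixing is due to Balaji, Pérez-Lorenzana and Smirnov [5]. It was developed by Smirnov and Zukanovich Funchal [6], in the seesaw approximation. These works include the partial cancellation of the $\tau\tau$ element that will occur below. Their active matrix has adjustable entries, whereas in Eq. (2) only its scale is free. This restriction leads to our main result, the exact mass formula (12), which is necessary and sufficient for the texture. It contains the relations of the two-zero Dirac texture $A_1$ [7] as a limit. Models with fewer continuous parameters exist [8], but they prescribe the directions of the singlet couplings, which we leave free.

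## 2. Neutrino mass states

The rotation $U^{(e)}$ that diagonalizes $M^{(e)}$ also diagonalizes the active block of $M$, and it merely redefines $v$. Thus there are no charged-lepton corrections at any order. In the flavour basis the active block is

$$
D={\rm diag}(d_e,d_\mu,d_\tau),\qquad d_\alpha=\kappa m_\alpha .\tag{3}
$$

If $\kappa$ vanished, two neutrinos would be massless. If some $v_\alpha$ vanished, that flavour would not oscillate. By choosing the overall sign of $M$ and the lepton phases, we can therefore make $\kappa$ and all $v_\alpha$ positive. The matrix $M$ is then real and has five parameters. We denote its eigenvalues by $\lambda_J$, so that $m_J=|\lambda_J|$, and write $\nu_\alpha=\sum_JU_{\alpha J}\nu_J$.

We first remove the fourth state without approximation. The tool is a standard factorization (for bordered matrices and rank-one modifications, *cf.* [9]).

Since $\nu_4$ is the heaviest state, $\lambda_4$ is either the largest eigenvalue ($\sigma=+1$) or the smallest ($\sigma=-1$). Hence $\sigma(\lambda_4-M)$ is positive semidefinite of rank three. Its active block $P=\sigma(\lambda_4-D)$ is positive definite, because a zero on its diagonal would force the corresponding $v_\alpha$ to vanish. Define

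$$
w=P^{-1/2}v,\qquad X=\left(P^{1/2},\,-\sigma w\right),\qquad \widehat M=D-\sigma ww^\dagger .\tag{4}
$$

Rank three means that the Schur complement of $P$ vanishes, that is, $\sigma(\lambda_4-M_{44})=w^\dagger w$. Therefore

$$
X^\dagger X=\sigma(\lambda_4-M),\qquad XX^\dagger=\sigma(\lambda_4-\widehat M).\tag{5}
$$

These two products have the same nonzero eigenvalues. Consequently

$$
\widehat M=O\,{\rm diag}(\lambda_1,\lambda_2,\lambda_3)\,O^T\tag{6}
$$

with a real orthogonal $3\times3$ matrix $O$. If $O_i$ is its $i$-th column, then $X^\dagger O_i/\sqrt{|\lambda_4-\lambda_i|}$ is a normalized eigenvector of $M$. The fourth eigenvector spans the kernel of $X$. This gives

$$
U_{\alpha i}=O_{\alpha i}\sqrt{\frac{\lambda_4-d_\alpha}{\lambda_4-\lambda_i}},\qquad
U_{\alpha4}^2=\frac{w_\alpha^2}{|\lambda_4-d_\alpha|}\left(1+\sum_\beta\frac{w_\beta^2}{|\lambda_4-d_\beta|}\right)^{-1}.\tag{7}
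$$

Conversely, take any $w$ and any $\lambda_4$ for which $P>0$. The choice

$$
v=P^{1/2}w,\qquad M_{44}=\lambda_4-\sigma w^\dagger w\tag{8}
$$

reproduces Eqs. (5). So $\lambda_4$ can be varied freely while $O$ and the three light masses stay fixed.

We next find which pairs $(O,\lambda_i)$ can occur, assuming that all $O_{ei}\ne0$, as observed. With the charged-lepton masses of Ref. [10], put

$$
\eta=\frac{m_e}{m_\mu-m_e}=0.004860,\quad K=\frac{m_\tau-m_e}{m_\mu-m_e}=16.8946,\quad \rho=1-\frac1K=0.94081 .\tag{9}
$$

Further, let $a=d_\mu-d_e>0$, $\lambda_i=d_e+ay_i$ and $B=O^T{\rm diag}(0,1,K)\,O$. Equations (4) and (6) say precisely that $B-{\rm diag}(y_1,y_2,y_3)$ has rank one. Its $2\times2$ minors then vanish, so that for distinct $i,j,k$

$$
(B_{ii}-y_i)B_{jk}=B_{ij}B_{ik}.\tag{10}
$$

This is the familiar one-factor condition of factor analysis [11].

The adjugate of $B$ is $O^T{\rm diag}(K,0,0)\,O$. Its $jk$ element, and the orthogonality of the columns of $O$, give respectively

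$$
B_{ij}B_{ik}-B_{ii}B_{jk}=K\,O_{ej}O_{ek},\qquad B_{jk}=-K\left(O_{ej}O_{ek}+\rho\,O_{\mu j}O_{\mu k}\right).\tag{11}
$$

Equation (10) thus becomes $y_i(O_{ej}O_{ek}+\rho\,O_{\mu j}O_{\mu k})=O_{ej}O_{ek}$. We obtain the mass formula

$$
\boxed{\;\lambda_i=a\,\ell_i,\qquad \ell_i=\eta+\frac1{g_i},\qquad g_i=1+\rho\,\frac{O_{\mu j}O_{\mu k}}{O_{ej}O_{ek}}\ne0 .\;}\tag{12}
$$

This condition is also sufficient. If it holds, all off-diagonal $B_{jk}$ are nonzero and Eq. (10) is satisfied. Then

$$
B-{\rm diag}(y_1,y_2,y_3)=B_{12}B_{13}B_{23}\;zz^T,\qquad z_i=1/B_{jk},\tag{13}
$$

which has rank one. Equations (11) and (13) also show that $\sigma=-{\rm sign}(g_1g_2g_3)$. Finally, evaluating $\det(x-\widehat M)$ at $x=d_\alpha$ gives the couplings:

$$
w_\alpha^2=\sigma\,\frac{\prod_{i=1}^3(d_\alpha-\lambda_i)}{\prod_{\beta\ne\alpha}(d_\alpha-d_\beta)} .\tag{14}
$$

Equations (7), (8), (12) and (14) express the whole texture through the three angles of $O$, the scale $a$ and $\lambda_4$.

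## 3. Neutrino oscillations

Since $U$ is real, the vacuum probabilities

$$
P(\nu_\alpha\to\nu_\beta)=\delta_{\alpha\beta}-4\sum_{I<J}U_{\alpha I}U_{\beta I}U_{\alpha J}U_{\beta J}\,\sin^2\frac{(m_J^2-m_I^2)L}{4E}\tag{15}
$$

conserve CP exactly, whatever the phases in Eq. (2). By Eq. (7),

$$
U_{\alpha i}^2=O_{\alpha i}^2\left(1+\frac{\lambda_i-d_\alpha}{\lambda_4-\lambda_i}\right).\tag{16}
$$

When $m_4$ is much larger than $d_\tau$ and the light masses, $O$ is therefore the matrix measured in three-flavour analyses. We compare with the data in this regime. For the solution found below, the correction in Eq. (16) is under $0.5\%$ already at $m_4=100$ eV.

The $g_i$ do not change when rows or columns of $O$ change sign. We may thus use the standard parametrization with $\delta=0$ or $\pi$. Writing $\zeta=s_{13}\cos\delta$, its first two rows are

$$
(c_{12}c_{13},\;s_{12}c_{13},\;\zeta),\qquad(-s_{12}c_{23}-c_{12}s_{23}\zeta,\;\;c_{12}c_{23}-s_{12}s_{23}\zeta,\;\;s_{23}c_{13}).
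$$

With $t=\tan\theta_{12}$, $b=1/t-t$, $S=s_{23}^2$ and $h=\sqrt{S(1-S)}$, we find

$$
\begin{aligned}
g_1&=1-\rho S+\frac{\rho h}{t\zeta},\qquad g_2=1-\rho S-\frac{\rho\,t h}{\zeta},\\
g_3&=1-\rho(1-S)-\rho\,\frac{bh\zeta+(1-2S)\zeta^2}{1-\zeta^2}.
\end{aligned}\tag{17}
$$

The scale $a$ cancels in the ratio of the two splittings. This leaves a sum rule with no free parameter:

$$
r\equiv\frac{\Delta m^2_{21}}{\Delta m^2_{31}}=\frac{\ell_2^2-\ell_1^2}{\ell_3^2-\ell_1^2}.\tag{18}
$$

In the limit $m_e\to0$, $m_\tau\to\infty$ we have $\eta\to0$ and $\rho\to1$. Equation (14) then gives $w_e,w_\mu\to0$, and so $\widehat M_{ee}=\widehat M_{e\mu}=0$. This is the texture $A_1$ of Ref. [7]. Its two zeros thus arise here, in approximate form, from the charged-lepton hierarchy.

## 4. Information from solar and reactor neutrinos

Consider the region

$$
0.62\le t\le0.72,\qquad0.142\le s_{13}\le0.156,\qquad0.42\le S\le0.60 .\tag{19}
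$$

It contains the $3\sigma$ range of $\theta_{12}$ from the first JUNO data [12], and those of $\theta_{13}$ and $\theta_{23}$ from Ref. [3] for both orderings. In the Appendix we prove that throughout this region:

*(i)* $m_1<m_2<m_3$ for both values of $\delta$;

*(ii)* $r>0.034$ if $\delta=0$;

*(iii)* $r$ increases strictly with $S$ if $\delta=\pi$.

The $3\sigma$ limits $\Delta m^2_{21}\le8.05\times10^{-5}\,{\rm eV}^2$ and $\Delta m^2_{31}\ge2.451\times10^{-3}\,{\rm eV}^2$ [3] imply $r<0.033$. Hence the ordering must be normal and $\delta=\pi$. Moreover, given $\theta_{12}$, $\theta_{13}$ and $r$, at most one value of $\theta_{23}$ in the region is possible.

To locate it, we take as reference inputs [3]

$$
s_{12}^2=0.308,\quad s_{13}^2=0.02215,\quad\Delta m^2_{21}=7.49\times10^{-5}\,{\rm eV}^2,\quad\Delta m^2_{31}=2.513\times10^{-3}\,{\rm eV}^2,\tag{20}
$$

so that $r=0.0298$. Substitution into Eqs. (17) and (18) gives:

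| $S$ | $s_{12}^2$ | $s_{13}^2$ | $g_1$ | $g_2$ | $g_3$ | $r$ |
|---|---|---|---|---|---|---|
| 0.47 | 0.308 | 0.02215 | −4.1713 | 2.6627 | 0.55954 | 0.02837 |
| **0.48** | 0.308 | 0.02215 | −4.1854 | 2.6554 | 0.56943 | **0.02978** |
| 0.49 | 0.308 | 0.02215 | −4.1977 | 2.6472 | 0.57930 | 0.03125 |
| 0.48 | 0.298 | 0.02215 | −4.2989 | 2.6061 | 0.57312 | 0.03293 |
| 0.48 | 0.318 | 0.02215 | −4.0766 | 2.7050 | 0.56584 | 0.02676 |
| 0.48 | 0.308 | 0.02315 | −4.0821 | 2.6094 | 0.57078 | 0.03069 |

The first three rows show that the solution exists and lies at $S=0.480$. To first order in the deviations from the inputs (20), the table gives

$$
\sin^2\theta_{23}\simeq0.480+2.15\,(s_{12}^2-0.308)-6.3\,(s_{13}^2-0.02215)+7.0\,(r-0.0298).\tag{21}
$$

We insert the JUNO values $s_{12}^2=0.3092\pm0.0087$ and $\Delta m^2_{21}=(7.50\pm0.12)\times10^{-5}\,{\rm eV}^2$ [12]. For $s_{13}^2$ and $\Delta m^2_{31}$ we keep the values (20), with errors $0.00057$ and $0.02\times10^{-3}\,{\rm eV}^2$. Adding the errors in quadrature, we obtain

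$$
\sin^2\theta_{23}=0.483\pm0.019 .\tag{22}
$$

The error comes mostly from $\theta_{12}$. Newer determinations, such as Ref. [13], can be inserted in Eq. (21) in the same way.

At the reference point, $a=[\Delta m^2_{31}/(\ell_3^2-\ell_1^2)]^{1/2}=28.72$ meV. Hence $\kappa=2.73\times10^{-10}$ and

$$
(\lambda_1,\lambda_2,\lambda_3)=(-6.72,\;10.96,\;50.58)\ {\rm meV},\qquad m_1+m_2+m_3=68\ {\rm meV}.\tag{23}
$$

Here $\sigma=+1$, and Eqs. (3) and (14) give

$$
d_\alpha=(0.1396,\;28.861,\;485.38)\ {\rm meV},\qquad w_\alpha^2=(0.2686,\;1.0553,\;458.24)\ {\rm meV}.\tag{24}
$$

Equation (8) now specifies the full matrix for any $m_4>d_\tau$.

As a check independent of Eq. (12), the eigenvectors of $D-ww^T$ have components proportional to $w_\alpha/(d_\alpha-\lambda_i)$. For $i=3$ these are $(-0.010275,\,-0.04730,\,0.04923)$, which return $s_{13}^2=0.02215$ and $S=0.480$.

To summarize, four measured quantities fix the four parameters of the light sector. The ordering, $\delta$, $\theta_{23}$ and the absolute mass scale then follow.

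## 5. Information from atmospheric and accelerator neutrinos

The fit of Ref. [3] that includes the Super-Kamiokande atmospheric data gives, for normal ordering,

$$
\sin^2\theta_{23}=0.470^{+0.017}_{-0.013},\qquad\delta=\left(212^{+26}_{-41}\right)^\circ .\tag{25}
$$

Both Eq. (22) and $\delta=\pi$ agree with these values within $1\sigma$. Two global fits of December 2026 favour normal ordering at $3.8\sigma$ and $3.9\sigma$ [14,15], and the first has its best fit at $\delta=1.08\pi$. The octant of $\theta_{23}$ remains open: Ref. [14] prefers the second by slightly more than $1\sigma$. An established value near $\sin^2\theta_{23}=0.56$, with the present $\theta_{12}$, would exclude the texture.

The finite charged-lepton mass ratios matter in this comparison. With the inputs (20) and $\delta=\pi$, Eq. (18) gives $S=0.493$ if $\eta$ is set to zero. It gives $S=0.518$ in the $A_1$ limit, where also $\rho=1$. A precise measurement can therefore distinguish the two textures. By comparison, using running instead of pole masses changes $\eta$ and $1-\rho$ by only one or two percent, which is negligible in Eq. (22).

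We turn to short baselines. Let the angles of $O$ be anywhere in the region (19), with $\delta=\pi$, and let $m_4$ be any admissible mass. Then $\sigma=+1$ and $\lambda_4>d_\tau$, so that $\lambda_4-d_e>aK$ and $\lambda_4-d_\mu>a(K-1)$. Equations (7) and (14), with $y_i=1/g_i$ and the ranges (A.3), give

$$
U_{e4}^2<\frac{|y_1|y_2y_3}{K^2}<9.1\times10^{-4},\qquad
U_{\mu4}^2<\frac{(1-y_1)(1-y_2)(y_3-1)}{(K-1)^2}<3.6\times10^{-3}.\tag{26}
$$

The amplitude of the $\nu_\mu\to\nu_e$ oscillations driven by $\nu_4$ thus obeys

$$
\sin^22\theta_{\mu e}=4U_{e4}^2U_{\mu4}^2<1.4\times10^{-5}.\tag{27}
$$

This bound involves no perturbative expansion. It is over forty times smaller than the upper value in Ref. [1], and far below the LSND threshold $4\times10^{-4}$ quoted there. No marginal overlap with LSND remains.

For a heavy fourth state, the largest sterile admixture is $U_{\tau4}^2\simeq0.46\ {\rm eV}/m_4$. The laboratory and cosmological constraints surveyed in Ref. [6] leave a window at masses above 300 MeV and squared mixings below $10^{-9}$. This points to $m_4\gtrsim0.5$ GeV, a choice that does not affect Eqs. (21)–(24).

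The mass sum (23) provides another test. It lies slightly above the 95% DESI limit of 64 meV obtained in $\Lambda$CDM, and well below the limit of about 160 meV obtained with evolving dark energy [16].

## 6. Outlook: a second sterile neutrino

The algebraic construction behind Ref. [1] allows two sterile neutrinos, and its closing section asks whether they could be the cause of the observed oscillations. Direct conversion into sterile states cannot play this role. In the sense of induced mixing, however, two sterile neutrinos can produce *any* light spectrum and mixing matrix.

To see this, let $\widehat M$ be any nonzero Hermitian $3\times3$ matrix, with its overall sign chosen so that it has a positive eigenvalue. Let $\kappa>0$ be the largest eigenvalue of $(M^{(e)})^{-1/2}\widehat M\,(M^{(e)})^{-1/2}$. Then $\kappa M^{(e)}-\widehat M$ is positive semidefinite and singular, so

$$
\widehat M=\kappa M^{(e)}-ww^\dagger\tag{28}
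$$

with a $3\times2$ matrix $w$.

Equations (4), (5) and (8) hold unchanged for such a $w$, with $\sigma=+1$ and a $2\times2$ block $M_{44}$. They define a $5\times5$ matrix whose eigenvalues are those of $\widehat M$ and a double $\lambda_4$. By the first of Eqs. (7), its light mixing matrix tends to that of $\widehat M$ as $\lambda_4\to\infty$.

The number of heavy sterile neutrinos that the texture needs is therefore settled. It is one if CP is conserved and Eq. (12) holds, and two otherwise. Only the first case is predictive.

The proportionality in Eq. (2) remains an ansatz, as does the Hermiticity taken over from Ref. [1]. We have not derived it from a symmetry, and it was formulated with the present data known. It also needs a cancellation at the 6% level in $\widehat M_{\tau\tau}=d_\tau-w_\tau^2\simeq27$ meV. Its decisive tests will be future measurements of $\delta$, $\theta_{23}$ and the mass sum.

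## Appendix

We prove statements *(i)*–*(iii)* of Section 4. In the region (19),

$$
\begin{gathered}
0.4898<h\le0.5,\qquad0.668<b<0.993,\\
4.36<\frac h{ts_{13}}<5.68,\qquad1.94<\frac{th}{s_{13}}<2.536,\\
0.046<bhs_{13}<0.0775,\qquad-0.0049<(1-2S)s_{13}^2<0.0039 .
\end{gathered}\tag{A.1}
$$

Inserting these ranges in Eqs. (17) gives

$$
\delta=0:\quad4.53<g_1<5.95,\quad1.22<-g_2<1.96,\quad0.375<g_3<0.59,\tag{A.2}
$$

$$
\delta=\pi:\quad3.49<-g_1<4.91,\quad2.26<g_2<3.00,\quad0.49<g_3<0.71 .\tag{A.3}
$$

Since $\eta<0.005$, both cases have $|\ell_1|<|\ell_2|<\ell_3$. This proves *(i)*.

For $\delta=0$, put $u=\rho(S-0.42)\ge0$. Equations (17) and (A.1) give $g_3>0.375+u$ and $|g_2|<1.782+u$. Hence $g_3/|g_2|>0.375/1.782>0.210$. Using (A.2), we obtain

$$
\frac{|\ell_2|}{\ell_3}=\frac{g_3}{|g_2|}\,\frac{1-\eta|g_2|}{1+\eta g_3}>0.207,\qquad
\frac{\ell_1}{|\ell_2|}<\frac{1/4.53+\eta}{1/1.96-\eta}<0.447 .\tag{A.4}
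$$

Therefore

$$
r>\frac{\ell_2^2}{\ell_3^2}\left(1-\frac{\ell_1^2}{\ell_2^2}\right)>0.207^2\,(1-0.447^2)>0.034,\tag{A.5}
$$

which proves *(ii)*.

For $\delta=\pi$, let a prime denote $\partial/\partial S$. In the region (19), $h'=(1-2S)/(2h)$ lies between $-0.205$ and $0.163$. It follows that

$$
\begin{gathered}
g_2'=-\rho\left(1-\frac{th'}{s_{13}}\right)<0,\qquad g_1'+g_2'=-\rho\left(2+\frac{bh'}{s_{13}}\right)<0,\\
|g_1'|=\rho\left|1+\frac{h'}{ts_{13}}\right|<4,\qquad g_3'=\rho\left[1+\frac{s_{13}(bh'+2s_{13})}{1-s_{13}^2}\right]>\rho .
\end{gathered}\tag{A.6}
$$

Because $\ell_1<0<\ell_2,\ell_3$, we have

$$
(\ell_1^2)'=\frac{2|\ell_1|\,g_1'}{g_1^2},\qquad(\ell_2^2)'=\frac{2\ell_2\,|g_2'|}{g_2^2},\qquad(\ell_3^2)'=-\frac{2\ell_3\,g_3'}{g_3^2}.\tag{A.7}
$$

Now $g_1'<|g_2'|$, $|\ell_1|<\ell_2$ and $g_1^2>g_2^2$. Thus $(\ell_1^2)'<(\ell_2^2)'$, and the numerator in Eq. (18) increases with $S$.

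Next, $g_3<1<\ell_3$ gives $(\ell_3^2)'<-2\rho$, while $|(\ell_1^2)'|<2\times0.29\times4/12<0.2$. Thus the denominator in Eq. (18) decreases. Numerator and denominator are both positive by *(i)*, so $r$ increases strictly. This proves *(iii)*.

## References

1. W. Królikowski, *Texture dynamics including potential sterile neutrino*, hep-ph/9803323.
2. Q. R. Ahmad *et al.* (SNO Collaboration), *Phys. Rev. Lett.* **89**, 011301 (2002).
3. I. Esteban *et al.*, *JHEP* **12**, 216 (2024), arXiv:2410.05380, Table 1.
4. W. Królikowski, hep-ph/0001023; hep-ph/0102016.
5. K. R. S. Balaji, A. Pérez-Lorenzana and A. Yu. Smirnov, *Phys. Lett.* **B 509**, 111 (2001), hep-ph/0101005.
6. A. Yu. Smirnov and R. Zukanovich Funchal, *Phys. Rev.* **D 74**, 013001 (2006), hep-ph/0603009.
7. X.-W. Liu and S. Zhou, *Texture zeros for Dirac neutrinos and current experimental tests*, arXiv:1211.0472.
8. S. F. King, *Littlest seesaw*, *JHEP* **02**, 085 (2016).
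9. G. H. Golub, *SIAM Rev.* **15**, 318 (1973).
10. S. Navas *et al.* (Particle Data Group), *Phys. Rev.* **D 110**, 030001 (2024).
11. C. Spearman, *The Abilities of Man*, Macmillan (1927).
12. JUNO Collaboration, *Nature* **654**, 343 (2026), arXiv:2511.14593.
13. JUNO Collaboration, arXiv:2609.37895.
14. M. Beccaria *et al.*, *Global fit analysis of neutrino oscillations in the JUNO era*, arXiv:2612.18488.
15. F. Capozzi, E. Lisi, F. Marcone and A. Marrone, arXiv:2612.34662.
16. W. Elbers *et al.* (DESI Collaboration), arXiv:2503.14744.
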